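\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Broken Lefschetz fibrations from a simple pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baykur's theorem that a square zero surface $F$ in a closed oriented $4$-manifold $X$ is a fiber of a broken Lefschetz fibration $X\to S^2$ with at most one Lefschetz point. Definite folds, previously removed by sequences of moves or by Cerf theory, are removed here by one formula: we let $F$ pass through the definite folds of a map $g\colon X\to\C$ and add to $g$ a small simple pole along $F$. The same formula produces broken Lefschetz pencils.
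\end{abstract}
\maketitle

\section{Introduction}

Auroux, Donaldson and Katzarkov \cite{ADK} enlarged the class of Lefschetz fibrations and pencils by admitting circles of indefinite folds. They found such broken pencils on all closed oriented $4$-manifolds with $b^+>0$, and a broken fibration on $S^4$. Gay and Kirby \cite{GK1} reached all closed oriented $4$-manifolds at the price of achiral critical points. That price was removed by Baykur \cite{B}, Lekili \cite{Lek}, and Akbulut and Karakurt \cite{AK}. Baykur's theorem, which is our subject, also prescribes a fiber and minimizes the number of Lefschetz points.

The main difficulty is to get rid of the definite folds of a generic map. Baykur does this by Saeki's surgery argument \cite{S1}, and then handles the cusps with results of Levine \cite{Lev} and Lekili \cite{Lek}. The shortest later treatments of definite folds that we know are those of Gay and Kirby \cite{GK2} and of Saeki \cite{S2}. The first starts from a null-homologous fiber, builds the map one longitude at a time using Cerf theory, and converts a last definite circle by a sequence of moves. The second merges the definite folds into one circle, embeds its image by repeated disk moves, and ends with the same conversion; it does not prescribe a fiber. An arbitrary fiber is covered by the relative existence theorem of \cite{GK3}, which again rests on Cerf theory.

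Our approach is to move the surface to the folds. We take a map $g\colon X\to\C$ whose definite folds lie on arcs, and place $F$ so that it contains these arcs. With $z$ a complex coordinate normal to $F$ and $\rho$ a cutoff function, we set
\begin{equation}\label{pole}
f=g+\frac{\varepsilon\rho}{z}\colon\ X\longrightarrow \C\cup\{\infty\}=S^2 .
\end{equation}
Then $F=f^{-1}(\infty)$, and for small $\varepsilon>0$ no definite singularity is left. The reason can be seen on $\R\times\C$. The function $x^2+|z|^2$ has a minimum, whereas the only critical point of $x^2+|z|^2+\varepsilon\re(1/z)$ is a saddle, with Hessian eigenvalues $2,6,-2$. In this way we prove:

\begin{theorem}[Baykur]\label{fibration}
Every closed orientable surface $F$ of square zero in a closed connected oriented smooth $4$-manifold $X$ is a regular fiber of a broken Lefschetz fibration $X\to S^2$. The number of Lefschetz points can be taken to be $0$ if $\eu(X)$ is even and $1$ if $\eu(X)$ is odd.
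\end{theorem}

The proof uses only textbook differential topology and the density of maps with folds and cusps. To our knowledge the use of \eqref{pole} is new. Three other ingredients are borrowed, and each is proved below: Levine's cancellation of cusps along a joining curve \cite{Lev}, Thom's count of cusps modulo $2$ \cite{T}, and the flip that opens a definite circle into an arc, which is also the first step in \cite{S2}. The Lefschetz point is put in at the start, so Lekili's modification of cusps is not needed.

Letting the residue of the pole vanish at finitely many points gives pencils:

\begin{theorem}\label{pencil}
With $X$ as above, every closed connected orientable surface $F\subset X$ of square $m>0$ is a fiber of a broken Lefschetz pencil on $X$. The number of Lefschetz points can be taken to be $0$ if $\eu(X)+m$ is even and $1$ if it is odd.
\end{theorem}

\noindent This is \cite[Theorem 1.2]{B}, except that the count is stated there with $\eu(X)$ in place of $\eu(X)+m$. Lemma \ref{parity}, applied to the blow-up at the base points, shows that the term $m$ is needed. For instance, a pencil having a line of $\CP^2$ as a fiber has an even number of Lefschetz points.

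Section \ref{Sec:Sing} fixes the definitions and proves the two classical facts about cusps. Section \ref{Sec:Proofs} analyzes \eqref{pole} and deduces both theorems.

\section{Folds, cusps and Lefschetz points}\label{Sec:Sing}

Manifolds and maps are smooth, and $X$ is a closed connected oriented $4$-manifold. Surfaces in $X$ are embedded and nonempty. \emph{Square zero} means that the normal bundle is trivial; such a surface may be disconnected.

A critical point of a map from a $4$-manifold to a surface is a \emph{fold} or a \emph{cusp} if, in suitable local coordinates, the map sends $(t,x,y_1,y_2)$ to
\[
(t,\ \pm x^2\pm y_1^2\pm y_2^2)\qquad\text{or}\qquad (t,\ x^3+tx\pm y_1^2\pm y_2^2),
\]
respectively. It is \emph{indefinite} if the squares occur with both signs, and \emph{definite} otherwise. Folds and cusps form a $1$-manifold in which the cusps are isolated. At a definite cusp an arc of definite folds meets an arc of indefinite folds.

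A \emph{Lefschetz point} has the model $(u,v)\mapsto u^2+v^2$ and a \emph{base point} the model $(u,v)\mapsto u/v$, both in orientation preserving complex coordinates. As in \cite{B}, a \emph{broken Lefschetz fibration} is a surjection $X\to S^2$ whose critical points are indefinite folds and finitely many Lefschetz points. A \emph{broken Lefschetz pencil} is such a map defined off a nonempty finite set of base points; its fibers are the closures of the preimages of points.

Besides transversality and Morse theory, we use two standard facts.

\smallskip
\noindent\textbf{Genericity} \cite{T,Lev0}. \emph{A map from a $4$-manifold to $\C$ with compact critical set has arbitrarily $C^2$-small perturbations, supported in any given compact neighborhood of that set, whose critical points are all folds and cusps.}

\smallskip
\noindent\textbf{Disk theorem} \cite[Chapter 8, \S3]{H}. \emph{Two orientation preserving embeddings of a finite disjoint union of closed $4$-balls in $X$ differ by an orientation preserving diffeomorphism of $X$.}

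\smallskip
For a map $f$ to $\C$ and a unit complex number $\lambda$, write $f_\lambda=\re(\lambda f)$. A point $q$ is critical for $f$ exactly when it is critical for some $f_\lambda$. If $df_q$ has rank one, then $\lambda$ is unique up to sign, and we put
\[
K_q=\ker df_q,\qquad Q_q=\text{the Hessian of $f_\lambda$ at $q$, restricted to $K_q$}.
\]
Up to a nonzero factor, the quadratic form $Q_q$ on the $3$-dimensional space $K_q$ does not depend on the coordinates in source or target. If it is nondegenerate, then $q$ is a fold, by the Morse lemma with a parameter.

Call $q$ \emph{good} if it is regular, or if $df_q$ has rank one and $Q_q$ takes both signs. Call it \emph{bad} otherwise. A fold or cusp is good exactly when it is indefinite. Goodness is an open condition on the $2$-jet, because $\pm\lambda$, $K_q$ and $Q_q$ vary continuously among jets of rank one. So if $f$ is good on a compact set, the same is true of every map that is $C^2$-close to $f$.

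\begin{lemma}[Levine]\label{cancel}
Let $W$ be a connected $4$-manifold and $f\colon W\to\C$ a map whose critical points are indefinite folds and indefinite cusps. Any two cusps can be removed by a compactly supported change of $f$ that creates only indefinite folds.
\end{lemma}

\begin{proof}
Around each of the two cusps take coordinates with $f=(t,\,x^3+tx+y_1^2-y_2^2)$. The positive $t$-axis consists of regular points. There is an embedded arc $\alpha\colon[0,1]\to W$ that leaves one cusp and enters the other along these half-axes, has only regular points in between, and has $f\circ\alpha$ immersed. Indeed, in a chart where $f$ is a projection $D^2\times D^2\to D^2$, any two tangent vectors outside $\ker df$ are the end velocities of a path with immersed projection. The regular set is connected, so such paths can be concatenated to give $\alpha$, and a small perturbation makes it embedded.

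We next find a normal form along $\alpha$. Rename $1-t$ as $t$ in the second chart, and parametrize so that $\alpha(t)=(t,0,0,0)$ in both charts. Extend $f\circ\alpha$ to an immersion $\iota$ of a neighborhood of $[0,1]\times\{0\}$ in the $(t,h)$-plane, agreeing with the target charts near the ends. Their orientations can be matched because $(h,x,y_1,y_2)\mapsto(-h,-x,y_2,y_1)$ is a symmetry of the model. Near $\alpha$ we can now write $f=\iota(t,h)$, for functions $t,h$ that extend those of the charts.

Extend $y_1,y_2$ to functions vanishing on $\alpha$ such that $(t,h,y_1,y_2)$ has nonzero Jacobian along the interior of $\alpha$. The only obstruction is a sign, which we fix by negating $y_1$ in one chart. Choose a function $\tau(t)$ that is positive on $(0,1)$, equals $t$ near $0$, and equals $1-t$ near $1$. The equation
\[
h=x^3+\tau(t)\,x+y_1^2-y_2^2
\]
holds in both charts, and for $0<t<1$ it determines $x$ uniquely and smoothly. It therefore holds in coordinates $(t,x,y_1,y_2)$ on a whole neighborhood of $\alpha$.

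Choose a compactly supported $k\colon\R\to\R$ such that $k'(0)=1$, $k'>0$ exactly on $(-1,1)$, and $sk''(s)\le0$ there. Fix a constant $M>\max_{[0,1]}\tau$ and a cutoff $\chi(y_1,y_2)$ with small support, equal to $1$ near $0$. For small $\delta>0$ take $\beta\colon\R\to[0,M]$ equal to $M$ on $[0,1]$ and supported in $(-\delta^2,1+\delta^2)$. Replace $h$ by
\[
\tilde h=h-\delta\,k(x/\delta)\,\beta(t)\,\chi(y_1,y_2).
\]
The added term and its $y$-derivatives are $O(\delta)$, and these derivatives vanish near $y=0$. So all critical points of $(t,\tilde h)$ have $y=0$, where
\[
\tilde h_x=3x^2+\tau-\beta k'(x/\delta),\qquad
\tilde h_{xx}=6x-\delta^{-1}\beta k''(x/\delta).
\]
These have no common zero. If $x=0$, then $\tilde h_x=\tau-\beta<0$. If $x\ne0$ and either $|x|<\delta$ or $\beta=0$, then $x\tilde h_{xx}>0$. If $|x|\ge\delta$ and $\beta>0$, then $\tilde h_x\ge3\delta^2-\delta^2>0$. Hence at each critical point $Q=\tilde h_{xx}\,dx^2+2\,dy_1^2-2\,dy_2^2$ is nondegenerate and takes both signs.
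\end{proof}

\begin{lemma}[Thom]\label{parity}
If the critical points of $f\colon X\to S^2$ are folds, $c$ cusps and $\ell$ Lefschetz points, then $c+\ell\equiv\eu(X)\pmod 2$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed $1$-manifold of folds and cusps. Regard $S^2$ as the unit sphere in $\R^3$, and put $\phi=\langle\xi,f\rangle$ for $\xi\in S^2$. For almost all $\xi$, the points $\pm\xi$ are regular values of $f$, the function $\phi|_Z$ is Morse on the folds, and no cusp is critical for $\phi$. The local models then show that each cusp is a nondegenerate critical point of $\phi|_Z$. They also show that $\phi$ is Morse--Bott, with critical set consisting of the fibers over $\pm\xi$, the $\ell$ Lefschetz points, and the $n$ folds that are critical for $\phi|_Z$. The two fibers are closed orientable surfaces, so $\eu(X)\equiv\ell+n$. Finally $n+c$ is even, being the number of critical points of a Morse function on a union of circles.
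\end{proof}

\section{Proofs of the theorems}\label{Sec:Proofs}

Let $F\subset X$ have square zero. Fix a closed tubular neighborhood $F\times D$ with points $(p,z)$, where $D\subset\C$ is a disk about $0$. Let $N_p$ be the tangent plane of $\{p\}\times D$ at $z=0$, and let $\rho$ be a function supported in the interior of $F\times D$ and equal to $1$ near $F$.

Call $g\colon X\to\C$ \emph{adapted} to $F$ if $d(g|_F)$ vanishes nowhere and each critical point $q\in F$ of $g$, necessarily of rank one, satisfies one of the following:
\begin{itemize}
\item[(a)] $Q_q+\re(\mu\,dz^2)$ takes both signs on $K_q$, for every $\mu\in\C$;
\item[(b)] $dg$ vanishes on $N_p$ for all $p\in F$ near $q$, and $Q_q|_{N_q}=\kappa|dz|^2$ with $\kappa\neq0$.
\end{itemize}
Case (b) allows definite points. It is modeled on the definite fold $(t,\,x^2+|z|^2)$.

\begin{proposition}\label{key}
Suppose that $g$ is adapted to $F$ and good on $(F\times D)\setminus F$. Then $f=g+\varepsilon\rho/z$ is good on $(F\times D)\setminus F$ for all small $\varepsilon>0$.
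\end{proposition}

\begin{proof}
Otherwise there are $\varepsilon_n\to0$ and bad points $q_n=(p_n,z_n)$ of the corresponding maps $f_n$. Choose $\lambda_n$ so that $q_n$ is critical for $\re(\lambda_nf_n)$. Passing to subsequences here and below, let $q_n\to q$ and $\lambda_n\to\lambda$. Away from $F$ we have $f_n\to g$ in $C^2$, and goodness is open, so $q\in F$. Thus $\rho=1$ near $q_n$, and in a product chart around $q$,
\begin{equation}\label{crit}
dg_{\lambda_n}=\re\bigl(\lambda_n\varepsilon_nz_n^{-2}\,dz\bigr)\quad\text{at }q_n .
\end{equation}
In particular $\varepsilon_n/z_n^2$ is bounded, and we may assume that it converges to some $c\in\C$. Then $df_n$ at $q_n$ converges to $T=dg_q-c\,dz$. We have $\re(\lambda T)=0$, while $T$ restricts to $d(g|_F)\ne0$ on $T_qF$. So $T$ has rank one, and its kernel $K$ does not contain $T_qF$, which means that $dz\colon K\to\C$ is onto.

For large $n$ it follows that $df_n$ has rank one at $q_n$, with kernel $K_n\to K$. Since $q_n$ is bad, the Hessian
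\[
\operatorname{Hess}_{q_n}g_{\lambda_n}+\re(\mu_n\,dz^2),\qquad \mu_n=2\lambda_n\varepsilon_n/z_n^3,
\]
is semidefinite on $K_n$. If $|\mu_n|\to\infty$, dividing by $|\mu_n|$ shows that some form $\re(\mu\,dz^2)$ with $|\mu|=1$ is semidefinite on $K$. This is impossible because $dz|_K$ is onto.

So we may assume that $\mu_n\to\mu\in\C$. Then $c=0$, the point $q$ is critical for $g$, and $Q_q+\re(\mu\,dz^2)$ is semidefinite on $K=K_q$. This rules out (a). In case (b), the gradient of $g_{\lambda_n}$ in the $z$-directions vanishes at $(p_n,0)$, so at $q_n$ it equals $\kappa z_n+o(|z_n|)$. By \eqref{crit} its length is $\varepsilon_n/|z_n|^2=\frac12|\mu_n||z_n|$. Hence $|\mu|=2|\kappa|$, and on $N_q\subset K_q$ the limiting form has eigenvalues $\kappa\pm2|\kappa|$. These have opposite signs, a contradiction.
\end{proof}

\begin{lemma}\label{position}
For $\ell\in\{0,1\}$ there is a map $g\colon X\to\C$ that is adapted to $F$, has a set $L$ of $\ell$ Lefschetz points outside $F\times D$, and is good on $X\setminus(F\cup L)$.
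\end{lemma}

\begin{proof}
Start with any map $g$ having the Lefschetz model near $\ell$ points $L$. By genericity we may assume that the rest of its critical set is a union $Z$ of circles of folds and cusps. The bad points of $Z$ form finitely many disjoint closed arcs and circles.

\smallskip
\emph{Opening the circles.} At one point of each bad circle take a chart in which $g=(t,\,x^2+y_1^2+y_2^2)$, and add $\delta^2k\bigl((x-t)/\delta\bigr)\chi$ to the second component. Here $k$ has compact support, $k''(0)<-2$, and $\chi$ is a cutoff equal to $1$ near the origin. The added term is $O(\delta)$ in $C^1$ and is supported near the hyperplane $x=t$, which meets the critical set only at the origin. So for small $\delta$ the critical set changes only where $\chi=1$. There it becomes the arc
\[
y=0,\qquad 2x=-\delta k'(s/\delta),
\]
parametrized by $s=x-t$. Along it $Q=(2+k''(s/\delta))\,dx^2+2\,dy_1^2+2\,dy_2^2$, so the point $s=0$ is good.

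Delete a small open interval about $s=0$ from each of these circles, and lengthen each of the original bad arcs slightly. All bad points other than $L$ now lie on finitely many disjoint closed arcs $\gamma\subset Z$ with good endpoints. Along each $\gamma$, for a suitable continuous choice of $\lambda$, the form $Q$ has at least two positive eigenvalues.

\smallskip
\emph{Thickening an arc to a disk.} The planes in $K_q$ on which $Q_q$ is positive definite form a nonempty connected open set. Hence there is a smooth field $N$ of such planes along $\gamma$. Extend $\lambda$ to a neighborhood of $\gamma$, keeping $\re(\lambda\,dg)=0$ on $Z$, and write $\lambda\,dg=\theta_1+i\theta_2$ with real $1$-forms $\theta_1,\theta_2$. Near $\gamma$ we have $\theta_2\neq0$, and we extend $N$ to a plane field in $\ker\theta_2$.

Let $S$ be the zero set of the section $\theta_1|_N$ of $N^*$. It contains $Z$ near $\gamma$. At $q\in\gamma$ the derivative of this section in a direction $\xi\in K_q$ is $Q_q(\xi,\cdot)|_{N_q}$. So near $\gamma$ the set $S$ is a surface transverse to $N$, and the line $T_qS\cap K_q$ is $Q_q$-orthogonal to $N_q$. Along $S$ we have $dg|_N=0$, and therefore $d(g|_S)\ne0$.

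Choose a thin disk $\Delta\subset S$ with $\Delta\cap Z=\gamma$ and $\partial\Delta\cap Z=\partial\gamma$. Near $\Delta$ give $S$ a tubular neighborhood with fibers tangent to $N$, and a normal coordinate $z$ such that $Q|_N=|dz|^2$ along $\gamma$. With $S$ in the role of $F$, condition (b) holds on $\gamma$. At an endpoint of $\gamma$ the form $Q$ takes both signs, so it is negative on the line $TS\cap K$. Then $Q+\re(\mu\,dz^2)$ is negative on that line and has positive trace on $N$, so (a) holds at the endpoints as well.

\smallskip
\emph{Placing the disks in $F$.} The product coordinates near the disks $\Delta$ define disjoint $4$-balls, and so do the product coordinates near equally many small disks in $F$. Orientations can be matched by conjugating $z$. Add to the first collection a small ball about $L$, if $\ell=1$, and to the second a ball outside $F\times D$. By the disk theorem, after composing $g$ with an orientation preserving diffeomorphism we may assume that each $\Delta$ lies in $F$, that the two normal coordinates agree near $\Delta$, and that $L$ misses $F\times D$.

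It remains to treat the rest of $F$. At a point $q\in F$ consider the condition that $d(g|_F)\ne0$ and that $q$ is regular or satisfies (a). It is open in the $2$-jet: since $dz|_{K_q}$ is onto, (a) holds automatically for large $|\mu|$, uniformly for nearby jets, so only a compact set of $\mu$ matters. The condition holds on each $\partial\Delta$, hence on a compact neighborhood $V\subset F$ of these circles.

Let $E$ be the closure of $F\setminus(V\cup\bigcup\Delta)$. The conditions $\operatorname{rank}dg<2$ and $d(g|_F)=0$ have codimensions $3$ and $4$, while $\dim F=2$. By transversality we can avoid both on $E$ by a $C^2$-small perturbation, supported in a compact neighborhood of $E$ in $X$ that misses $L$ and the disks $\Delta$. All points of this neighborhood are good and remain so, and the open condition persists on $V$. The resulting map is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibration}]
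Choose $\ell\in\{0,1\}$ with $\ell\equiv\eu(X)\pmod 2$, take $g$ from Lemma \ref{position}, and put $f=g+\varepsilon\rho/z$ with $\varepsilon$ as in Proposition \ref{key}. Near $F$ we have
\[
1/f=z/(\varepsilon+zg),
\]
so $f\colon X\to S^2$ is smooth and $\infty$ is a regular value with $f^{-1}(\infty)=F$.

On the connected manifold $W=X\setminus(F\cup L)$ the map $f$ is $\C$-valued, is good everywhere, and has compact critical set. After a small compactly supported perturbation its critical points in $W$ are folds and cusps. They are still good, hence indefinite. The number of cusps is even by Lemma \ref{parity}, and Lemma \ref{cancel} removes them in pairs. These changes have compact support in $W$ and values in $\C$, so $F$ is still the whole fiber over $\infty$, and $L$ is the set of Lefschetz points. All the remaining local models are open maps. The image of $f$ is therefore open and closed, and $f$ is onto.
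\end{proof}

\begin{remark}
The framing that $f$ induces on $F$ is the one given by $z$, which was arbitrary. By the Pontrjagin--Thom construction, every homotopy class of maps $X\to S^2$ thus contains a fibration as in Theorem \ref{fibration}. As in \cite{B}, the image of the folds need not be embedded; for that refinement see \cite{Lek,BS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{pencil}]
Orient $F$ and regard its normal bundle as a complex line bundle. Choose a section $\sigma$ with exactly $m$ zeros, all nondegenerate and positive. Let $\zeta$ be the tautological section on a tubular neighborhood of $F$, and let $\rho$ be a cutoff as before. Away from the zeros, $z=\zeta/\sigma$ is a normal coordinate. About each zero there is a small closed ball $U_i$ on which $\rho=1$, with oriented complex coordinates $(u,v)$ such that $F=\{v=0\}$ and $\sigma/\zeta=u/v$.

Carry out the proof of Lemma \ref{position} with $\ell\equiv\eu(X)+m$, starting from a map that equals $u$ near each $U_i$. There both $g$ and $g|_F$ are submersions. So no perturbation need touch the $U_i$, and we include them in both collections of balls when applying the disk theorem. Put $f=g+\varepsilon\rho\,\sigma/\zeta$. The proof of Proposition \ref{key} only involves a neighborhood of the limit point $q$, so for small $\varepsilon$ it shows that $f$ is good outside $F\cup L\cup\bigcup U_i$.

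On $U_i$ we have $f=u(v+\varepsilon)/v$. This has a base point at the origin and one critical point, $(0,-\varepsilon)$. There the Hessian of every $f_\lambda$ has signature $(2,2)$, and so takes both signs on every hyperplane. The same holds at nearby points for nearby maps. Hence a small generic perturbation on $W=X\setminus(F\cup L)$ again has only indefinite folds and cusps in $W$. Lemma \ref{parity}, applied to the blow-up of $X$ at the $m$ base points, shows that the number of cusps is even, and Lemma \ref{cancel} removes them. The map is onto because of the base points, and its fiber over $\infty$ is $F$.
\end{proof}

\begin{example}[A broken fibration on $S^4$]
Let $S^4=\{|w|^2+x^2+|z|^2=1\}\subset\C\times\R\times\C$. The critical set of $g=w$ is a circle of definite folds, which already lies on $F=\{z=0\}$ and satisfies (b). No cutoff is needed, and we may take
\[
f=w+\varepsilon/z .
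\]
By Lagrange multipliers, the critical set of $f$ is the single circle $x=0$, $\varepsilon w=-z\bar z^2$. Along it $\varepsilon/|z|^3\to1$ as $\varepsilon\to0$, and the limiting form in the proof of Proposition \ref{key} has eigenvalues $\pm(1,3,-1)$. So for small $\varepsilon$ this circle consists of indefinite folds. The fiber over $\infty$ is a sphere and the fiber over $0$ is a torus, as in the example of \cite{ADK}.
\end{example}

\end{document}
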